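\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Virtual Persistence Diagrams and Banach Spaces by Duplicating a Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Persistence diagrams are formal sums of points in a metric pair, and the Wasserstein distances measure the cost of matching them. Bubenik and Elchesen determined when these distances extend to diagrams with negative multiplicities, and embedded diagrams with the $1$-Wasserstein distance isometrically into a universal Banach space. We deduce both results, in full generality, from one observation: the distance from $\alpha+z$ to $\beta$, as a function of the added point $z$, is a Kantorovich potential for $\alpha$ and $\beta$. Its proof uses one transposition and one cycle of a permutation. No result from linear programming or optimal transport is assumed. We also give short arguments for the Cauchy completion and for signed measures.
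\end{abstract}

\maketitle

\section{Introduction}

Persistent homology summarizes data by a formal sum of points, called a \emph{persistence diagram}. One often wants to subtract diagrams, rescale them, or take limits without changing the \emph{Wasserstein distances} $W_p$ between them. Bubenik and Elchesen \cite{BE20} showed when this can be done for diagrams on an arbitrary metric pair. Their group of \emph{virtual persistence diagrams} is the setting for recent work on kernel methods \cite{FA26}. The goal of this paper is to give a simpler proof of their main theorem.

\subsection{Our contributions}

Let $(X,d,A)$ be a metric pair. Write $D(X,A)\subset K(X,A)\subset V(X,A)$ for the free commutative monoid, the free abelian group, and the free real vector space on $X\setminus A$. The remaining notation is recalled in Section~\ref{sec:background}. By the main theorem of \cite{BE20} we mean its extension and embedding theorems, together with their universal properties.

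\begin{theorem}\label{thm:main}
Let $(X,d,A)$ be a metric pair.
\begin{enumerate}
\item Let $p\in[1,\infty]$. Then $W_p$ is translation invariant on $D(X,A)$ if and only if $d_p$ is a $p$-metric, which always holds for $p=1$. In this case $W_p$ has a unique extension to a translation invariant metric on $K(X,A)$, namely
\begin{equation}\label{eq:extension}
W_p(\alpha-\beta,\gamma-\delta)=W_p(\alpha+\delta,\gamma+\beta).
\end{equation}
Each Lipschitz monoid homomorphism from $D(X,A)$ to an abelian group with a translation invariant metric then extends uniquely to a homomorphism on $K(X,A)$, with the same Lipschitz constant.
\item Suppose that the quotient metric $\rho_1$ on $X/A$ is finite. Then $\norm{\cdot}_{W_1}$ is a seminorm on $V(X,A)$. If $\hat V(X,A)$ denotes the completion, then the canonical maps
\[
(X/A,\rho_1)\to (D(X,A),W_1)\to (K(X,A),W_1)\to V(X,A)\to \hat V(X,A)
\]
and $(\oD_1(X,A),W_1)\to\hat V(X,A)$ preserve distances. If $\rho_1$ separates points, then $\norm{\cdot}_{W_1}$ is a norm and these maps are injective. Each pointed Lipschitz map $\varphi$ from $X/A$ to a normed space (respectively, a Banach space) extends uniquely to a bounded operator on $V(X,A)$ (respectively, $\hat V(X,A)$), and this operator has norm $\Lip(\varphi)$.
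\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorems 4.5 and 4.8]{BE20}, with the universal property supplied by Theorem 3.14 there. Part (2) is \cite[Theorem 7.9 and Corollary 7.10]{BE20}, with Proposition 7.2 and Theorems 7.3, 7.4 and 7.8. The conditions on $\rho_1$ in (2) are clearly necessary. Both hold for every pointed metric space in the usual sense.

\subsection{Remark on our proof}

The proof in \cite{BE20} has three main ingredients. Translation invariance comes from decomposing a bipartite graph into its components. The embedding uses the equivalence of the transshipment and transportation problems, which is quoted from the literature. It also uses the existence of integral optimal transportation plans, which is quoted from linear programming. In addition, the norm axioms and the distance between two points require separate computations, and the statement on $\oD_1$ passes through a completeness theorem.

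We replace all three ingredients by Lemma~\ref{lem:duplication}. It shows directly that $W_1(\alpha,\beta)$ is a seminorm of $\alpha-\beta$. Thus the embedding comes first, and translation invariance is a consequence. A truncation of the metric then handles every $p\in[1,\infty]$ and infinite distances at once. The separate computations and the completeness theorem are not needed.

\subsection{Related work}

Giusti and Lee \cite{GL21} found the embedding independently, by way of measures and Lipschitz-free spaces. These spaces go back to Kantorovich and Rubinstein and to Arens and Eells \cite{AE56}. In the language of Graev metrics, the embedding of $K$ into $V$ is a theorem of Tkachenko and Uspenskij. Gao and Pestov \cite[Section 2]{GP02} derive it from Kantorovich's optimality criterion and a rounding lemma for matrices.

Our Corollary~\ref{cor:duality} is the classical discrete Kantorovich--Rubinstein duality; for versions on metric pairs see \cite{BE19,BE24}. The closest elementary treatment is that of Brezis \cite{Bre18}. It uses the construction of Afriat and Rockafellar, in which a potential is built as an infimum over chains of arbitrary length, and closed chains are decomposed into cycles to bound this infimum. Here the potential is the Wasserstein distance itself, so nothing has to be built or bounded.

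The idea behind Lemma~\ref{lem:duplication} comes from assignment markets, where marginal values, such as the value of a second copy of an object, are known to give equilibrium prices. See Leonard \cite{Leo83}, Gul and Stacchetti \cite{GS99}, and the exposition \cite{Rou14}. Exchanging two equal rows is also a standard device for tropical determinants; see \cite{AGG13}. We claim neither the duality nor this principle as new. Our contribution is to obtain all of Theorem~\ref{thm:main} from that one step. The deductions of the universal properties are the usual ones.

\subsection{Organization of the paper}

Section~\ref{sec:background} recalls the definitions and rewrites them in terms of permutations. Section~\ref{sec:duplication} contains the key lemma. Sections~\ref{sec:virtual} and~\ref{sec:banach} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:complements}, which is not needed for that theorem, treats the Cauchy completion and signed measures.

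\section{Background and notation}\label{sec:background}

The material in this section is standard \cite{BE19,BE20}. We include the verifications so that nothing has to be quoted.

\subsection{Metric pairs}

As in \cite{BE20}, a \emph{metric} may be infinite and need not separate points. It is a \emph{$p$-metric} if $d(x,y)\le\norm{(d(x,z),d(z,y))}_p$ for all $x,y,z$. A \emph{metric pair} $(X,d,A)$ is a metric space with a subset $A$.

Let $Y=X/A=(X\setminus A)\sqcup\{o\}$. Put $a(x)=d(x,A)$ for $x\ne o$ and $a(o)=0$. With the convention that $o$ is at infinite $d$-distance from the other points of $Y$, the \emph{quotient metric} is
\[
\rho_p(x,y)=\min\bigl(d(x,y),\norm{(a(x),a(y))}_p\bigr).
\]
In particular $\rho_p(x,o)=a(x)$. The triangle inequality for $x,z,y$ is clear if $\rho_p=d$ on both $(x,z)$ and $(z,y)$. Otherwise we may assume that $\rho_p(z,y)=\norm{(a(z),a(y))}_p$, and it follows from $a(x)\le\rho_p(x,z)+a(z)$.

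The pullback of $\rho_p$ to $X$ is denoted $d_p$. It is a $p$-metric exactly when $\rho_p$ is, since either $X\to Y$ is onto, or $A$ is empty and $o$ is infinitely far from all other points.

\subsection{Persistence diagrams and Wasserstein distance}

Let $\oD(X,A)\supset D(X,A)$ be the monoid of countable formal sums on $X\setminus A$ with finite multiplicities. A \emph{matching} of $\alpha$ and $\beta$ is a formal sum of pairs $(u_i,v_i)\in X\times X$ such that $\sum u_i=\alpha$ and $\sum v_i=\beta$ once the points of $A$ are discarded. The distance $W_p(\alpha,\beta)$ is the infimum of $\norm{(d(u_i,v_i))_i}_p$ over all matchings.

We identify $o$ with the zero diagram. A \emph{list} for $\alpha$ is a countable family $(x_i)_{i\in I}$ in $Y$ with sum $\alpha$. If $I$ is infinite, we require that $o$ occur infinitely often.

\begin{lemma}\label{lem:lists}
If $(x_i)_{i\in I}$ and $(y_i)_{i\in I}$ are lists for $\alpha$ and $\beta$, then
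\begin{equation}\label{eq:lists}
W_p(\alpha,\beta)=\inf_\sigma\norm{\bigl(\rho_p(x_i,y_{\sigma(i)})\bigr)_{i\in I}}_p,
\end{equation}
where $\sigma$ ranges over the permutations of $I$.
\end{lemma}

\begin{proof}
Optimize over the points of $A$ used in a matching. This expresses $W_p(\alpha,\beta)$ as an infimum over partial bijections between the points of $\alpha$ and of $\beta$, where a pair $(x,y)$ contributes the entry $d(x,y)$ and an unpaired point $z$ contributes $a(z)$. A partial bijection extends to a permutation of $I$, which costs no more by the definition of $\rho_p$. Conversely, given a permutation, keep its pairs in $X\setminus A$ on which $\rho_p=d$ and leave the other points unpaired. This partial bijection has the same cost.
\end{proof}

Composing permutations shows that $W_p$ is a metric. Lists of length one give $W_p(x,y)=\rho_p(x,y)$ for $x,y\in Y$.

Let $\oD_p(X,A)$ consist of the diagrams $\sum_{i\in\N}x_i$ for which $\norm{(a(x_i))_{i>n}}_p\to0$ as $n\to\infty$. For $p<\infty$ this says that some tail is $p$-summable, and for $p=\infty$ that $a(x_i)\to0$, as in \cite[Definition 6.14]{BE20}.

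\begin{lemma}\label{lem:countable}
$D(X,A)$ is dense in $\oD_p(X,A)$. If $\rho_p$ separates points, then so does $W_p$ on $\oD_p(X,A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lists}, $W_p(\sum_ix_i,\sum_{i\le n}x_i)\le\norm{(a(x_i))_{i>n}}_p$. Now suppose that $x\neq o$ occurs more often in $\alpha$ than in $\beta=\sum y_i$. Each permutation pairs some copy of $x$ with an entry $y_i\ne x$. Since $y_i\to o$, these entries are bounded away from $x$. Hence $W_p(\alpha,\beta)>0$.
\end{proof}

\subsection{The Wasserstein norm}

Suppose that $\rho_1$ is finite. For a finite set $S\subset Y$ containing $o$, and $\mu\in V(X,A)$ in the span of $S$, let
\begin{equation}\label{eq:program}
L_S(\mu)=\inf\Bigl\{\sum_{x,y\in S}\pi_{xy}\,\rho_1(x,y)\ \Big|\ \pi_{xy}\ge0,\ \ \mu=\sum_{x,y\in S}\pi_{xy}(x-y)\Bigr\}.
\end{equation}
The \emph{Wasserstein norm} $\norm{\mu}_{W_1}$ of \cite[Definition 7.1]{BE20} is $L_S(\mu)$, where $S$ consists of $o$ and the support of $\mu$.

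\section{Duplicating a point}\label{sec:duplication}

In this section $c$ is any finite metric on $Y$, and $W^c$ is the $1$-Wasserstein distance of $(Y,c,\{o\})$. By \eqref{eq:lists}, $W^c(\sum x_j,\sum y_j)=\min_\sigma\sum_jc(x_j,y_{\sigma(j)})$ for finite lists of equal length.

\begin{definition}
Extend each $f:Y\to\R$ with $f(o)=0$ linearly to $V(X,A)$, and set
\[
\norm{\mu}_c=\sup\{f(\mu)\mid f(o)=0,\ f\text{ is $1$-Lipschitz for }c\}.
\]
This is a seminorm. It is finite because $|f(x)|\le c(x,o)$ for all such $f$.
\end{definition}

\begin{lemma}[Duplication]\label{lem:duplication}
Let $\alpha,\beta\in D(X,A)$. The function
\[
f(z)=W^c(\alpha+z,\beta)-W^c(\alpha,\beta),\qquad z\in Y,
\]
is $1$-Lipschitz, vanishes at $o$, and satisfies $f(\alpha-\beta)=W^c(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Choose lists $x_1,\dots,x_n$ for $\alpha$ and $y_1,\dots,y_n$ for $\beta$, ordered so that the identity permutation is optimal. With $x_0=z$ and $y_0=o$ we have
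\[
W^c(\alpha+z,\beta)=\min_\sigma\sum_{j=0}^nc(x_j,y_{\sigma(j)}),
\]
which is a minimum of $1$-Lipschitz functions of $z$. So $f$ is $1$-Lipschitz, and clearly $f(o)=0$.

Fix $i\ge1$, take $z=x_i$, and let $\sigma$ attain the minimum. Since $x_0=x_i$, so does $\sigma\circ(0\;i)$. Composing with $(0\;i)$ splits a cycle that contains both $0$ and $i$, so we may assume that the cycle of $\sigma$ through $i$ avoids $0$. Since the identity is optimal on $\{1,\dots,n\}$, replacing $\sigma$ by the identity on this cycle does not increase the cost. Thus we may assume that $\sigma(i)=i$.

Now change the $i$th entry of the first list from $x_i$ to $y_i$. The cost of $\sigma$ drops by $c(x_i,y_i)$. Because $x_0=x_i$, the new list has sum $\alpha+y_i$. Hence $f(y_i)\le f(x_i)-c(x_i,y_i)$, and equality holds since $f$ is $1$-Lipschitz. Summing over $i$ gives the result.
\end{proof}

\begin{corollary}\label{cor:duality}
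For all $\alpha,\beta\in D(X,A)$ we have $W^c(\alpha,\beta)=\norm{\alpha-\beta}_c$.
\end{corollary}

\begin{proof}
With the lists above, each $1$-Lipschitz $g$ with $g(o)=0$ satisfies $g(\alpha-\beta)\le\sum_ic(x_i,y_i)=W^c(\alpha,\beta)$. Lemma~\ref{lem:duplication} gives a function for which equality holds.
\end{proof}

\section{Virtual persistence diagrams}\label{sec:virtual}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $W_p$ is translation invariant, then for $x,y,z\in Y$,
\[
\rho_p(x,y)=W_p(x+z,z+y)\le\norm{(\rho_p(x,z),\rho_p(z,y))}_p .
\]
Conversely, suppose that $\rho_p$ is a $p$-metric. For $0<t<\infty$ let
\[
c_t=\min(\rho_p/t,1)^p,
\]
where $s^\infty=0$ for $s<1$ and $1^\infty=1$. This is a finite metric. Indeed, $c_t\le1$, so the triangle inequality need only be checked when $\rho_p(x,z),\rho_p(z,y)<t$, and there it follows from the $p$-metric inequality. For a finite family of pairs, $\norm{(\rho_p(x_i,y_i))_i}_p<t$ if and only if $\sum_ic_t(x_i,y_i)<1$. So by \eqref{eq:lists} and Corollary~\ref{cor:duality},
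\[
W_p(\alpha,\beta)<t\iff\norm{\alpha-\beta}_{c_t}<1 .
\]
Hence $W_p(\alpha,\beta)$ depends only on $\alpha-\beta$, and $W_p$ is translation invariant.

We may therefore define $|\alpha-\beta|=W_p(\alpha,\beta)$ on $K(X,A)$. This function is symmetric and vanishes at $0$, and concatenating lists shows that it is subadditive. So $|g-h|$ is a translation invariant metric, and it is given by \eqref{eq:extension}. Translating by $\beta+\delta$ shows that every translation invariant extension satisfies \eqref{eq:extension}.

Finally, let $\varphi:D(X,A)\to(H,d_H)$ be a homomorphism as in the statement. Its only extension to a group homomorphism is $\tilde\varphi(\alpha-\beta)=\varphi(\alpha)-\varphi(\beta)$. We have
$d_H(\tilde\varphi(\alpha-\beta),0)=d_H(\varphi(\alpha),\varphi(\beta))\le\Lip(\varphi)\,|\alpha-\beta|$,
so $\Lip(\tilde\varphi)=\Lip(\varphi)$.
\end{proof}

\begin{remark}
If only translation invariance is wanted, a transposition also gives it directly. Adjoin $x_0=y_0=z$ to lists for $\alpha$ and $\beta$. If $\sigma(j)=0$ with $j\ne0$, then $\sigma\circ(0\;j)$ replaces the pairs $(x_j,z)$, $(z,y_{\sigma(0)})$ by $(x_j,y_{\sigma(0)})$, $(z,z)$. For a $p$-metric this costs no more. So some optimal permutation fixes $0$, and $W_p(\alpha+z,\beta+z)=W_p(\alpha,\beta)$. This is the one-point form of the shortcut argument in \cite{BE20}, which is also familiar from Graev metrics. It does not give the embedding.
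\end{remark}

\section{Universal Banach spaces}\label{sec:banach}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $c=\rho_1$, so that $W^c=W_1$. We claim that $\norm{\cdot}_{W_1}=\norm{\cdot}_c$. Fix a finite set $S\subset Y$ containing $o$. The arrays in \eqref{eq:program} can be added, scaled and transposed, so $L_S$ is a seminorm on the span of $S$. For diagrams $\alpha,\beta$ supported in $S$,
\[
\norm{\alpha-\beta}_c\le L_S(\alpha-\beta)\le W_1(\alpha,\beta)=\norm{\alpha-\beta}_c .
\]
The first inequality follows by applying a $1$-Lipschitz function to the constraint in \eqref{eq:program}. The second holds because $\alpha-\beta=\sum_i(x_i-y_{\sigma(i)})$ for every $\sigma$. The equality is Corollary~\ref{cor:duality}. Two seminorms on a finite-dimensional space that agree at the integer points agree everywhere, by homogeneity and continuity. This proves the claim.

Thus $\norm{\cdot}_{W_1}$ is a seminorm, and $\norm{\alpha-\beta}_{W_1}=W_1(\alpha,\beta)$. Together with $W_1(x,y)=\rho_1(x,y)$ and \eqref{eq:extension}, this shows that the maps in the displayed chain preserve distances. By Lemma~\ref{lem:countable}, the map $D(X,A)\to\hat V(X,A)$ extends to a distance preserving map on $\oD_1(X,A)$, which sends a formal sum to the sum of the corresponding series.

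Suppose that $\rho_1$ separates points, and let $x$ lie in the support of $\mu$. Let $f$ be the distance to the finite set consisting of $o$ and the other points of the support. Then $f(\mu)=\mu(x)f(x)\ne0$. So $\norm{\cdot}_{W_1}$ is a norm. With Lemma~\ref{lem:countable}, it follows that all of the maps are injective.

Finally, a pointed Lipschitz map $\varphi$ from $Y$ to a normed space has a unique linear extension $\tilde\varphi$. Applying $\tilde\varphi$ to the constraint in \eqref{eq:program} gives $\norm{\tilde\varphi(\mu)}\le\Lip(\varphi)\norm{\mu}_{W_1}$. The vectors $\mu=x-y$ show that no smaller constant works. If the target is complete, then $\tilde\varphi$ extends uniquely to $\hat V(X,A)$, with the same norm.
\end{proof}

\section{Infinite persistence diagrams and signed measures}\label{sec:complements}

The proof of Theorem~\ref{thm:main} is complete. We add short arguments for two other results of \cite{BE20}. We do not revisit its signed transportation problem or its distances between measures relative to a subset.

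\subsection{The Cauchy completion}

Let $\overline X$ be the Cauchy completion of $X$, in which points at distance zero are identified. Let $\overline A$ be the closure of the image of $A$. The next result is \cite[Theorem 6.20]{BE20}, where the image of $A$ is used without taking its closure. The closure is needed: for $X=[0,1]$ and $A=[0,1)$, the point $1$ is a nonzero diagram at distance zero from the zero diagram. The proof in \cite{BE20} quotes completeness from \cite{BH22}; see also \cite{MMH11,CGGM21}. With Lemma~\ref{lem:lists}, the usual proof that $\ell^p$ is complete suffices.

\begin{theorem}
For $p\in[1,\infty]$, $(\oD_p(\overline X,\overline A),W_p)$ is the Cauchy completion of $(D(X,A),W_p)$.
\end{theorem}

\begin{proof}
The map $Y\to\overline Y=\overline X/\overline A$ preserves $\rho_p$ and has dense image, and $\rho_p$ separates the points of $\overline Y$. By Lemmas~\ref{lem:lists} and~\ref{lem:countable}, the corresponding statements hold for $D(X,A)\to\oD_p(\overline X,\overline A)$. Also $\overline Y$ is complete, since a Cauchy sequence in it either converges to $o$, or is eventually bounded away from $o$ and is then Cauchy in $\overline X$.

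By density, it remains to show that finite diagrams $\alpha_k$ with $W_p(\alpha_k,\alpha_{k+1})<2^{-k}$ converge. Using \eqref{eq:lists}, choose successively lists $(x^k_i)_{i\in\N}$ for $\alpha_k$ with $\norm{(\rho_p(x_i^k,x_i^{k+1}))_i}_p<2^{-k}$. For each $i$ the limit $x_i=\lim_kx_i^k$ exists in $\overline Y$, and Minkowski's inequality gives
\[
\norm{(\rho_p(x_i^k,x_i))_i}_p\le2^{1-k}.
\]
For each $k$ we have $x_i^k=o$ for all large $i$. Hence $\norm{(a(x_i))_{i>n}}_p\to0$. In particular, each point other than $o$ occurs finitely often. So $\alpha=\sum x_i$ lies in $\oD_p(\overline X,\overline A)$. After appending pairs $(o,o)$, \eqref{eq:lists} gives $W_p(\alpha_k,\alpha)\le2^{1-k}$.
\end{proof}

\subsection{Signed measures}

Here $(X,d)$ is a metric space in the usual sense. For finite Radon measures, let $\mathbf W_1(\mu,\nu)\in[0,\infty]$ be the infimum of $\int d(x,y)\,d\pi$ over the couplings $\pi$ of $\mu$ and $\nu$. We use two standard facts: on the probability measures of a Polish space, $\mathbf W_1$ satisfies the triangle inequality and is lower semicontinuous under weak convergence \cite[Chapter 6]{Vil09}. The next result is \cite[Corollary 5.5]{BE20}, which is deduced there from duality for measures. The argument below is R{\aa}dstr\"om's cancellation trick \cite{Rad52}, and it needs no moment condition.

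\begin{proposition}
$\mathbf W_1$ is translation invariant. Hence it extends by \eqref{eq:extension} to the finite signed Radon measures.
\end{proposition}

\begin{proof}
Let $\mu,\nu,\gamma$ be given. They are concentrated on a $\sigma$-compact set, and by completing this set we may assume that $X$ is Polish. We may also assume that $\mu$ and $\nu$ have the same nonzero mass, the other cases being trivial. Adding the diagonal coupling of $\gamma$ gives $\mathbf W_1(\mu+\gamma,\nu+\gamma)\le\mathbf W_1(\mu,\nu)$.

Now pass from $n\mu+\gamma$ to $n\nu+\gamma$ by changing one copy of $\mu$ into $\nu$ at a time. By the inequality just proved, each step has length at most $\mathbf W_1(\mu+\gamma,\nu+\gamma)$. Dividing by $n$ gives $\mathbf W_1(\mu+\gamma/n,\nu+\gamma/n)\le\mathbf W_1(\mu+\gamma,\nu+\gamma)$. Letting $n\to\infty$, lower semicontinuity gives the reverse inequality. The extension is obtained as in Section~\ref{sec:virtual}.
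\end{proof}

\end{document}
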